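\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\FF{\mathbb F\mathbb F}
\def\fg{\mathfrak g}\def\fp{\mathfrak p}\def\fa{\mathfrak a}
\def\cO{\mathcal O}\def\cD{\mathcal D}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}
\def\l{\lambda}\def\e{\varepsilon}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{On the projective geometry of smooth Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hilbert scheme of the subvarieties homologous to any smooth Schubert variety in any rational homogeneous variety $G/P$. It is smooth, connected, and a finite union of $G$-orbits. It is either a flag variety or a homogeneous bundle whose fiber belongs to a short explicit list. We also find all homogeneous varieties, and all simply laced Schubert varieties, with the strict prolongation property.
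\end{abstract}

\maketitle

\section{Introduction}

Fix a complex simple Lie group $G$ with Dynkin diagram $\cD$, and write $P_S$ for the parabolic subgroup obtained by marking a set $S$ of nodes. Landsberg and Manivel \cite{LM} described the varieties of linear spaces on $G/P_S$. Except for ``exposed short roots'', the components are flag varieties of $G$ (\cite{LM}, Theorem 4.9). In the remaining cases, which they treated one at a time, there are finitely many orbits (\cite{LM}, Theorem 4.14).

A linear space has degree one, so it is homologous to a linear Schubert variety. We replace the latter by an arbitrary smooth Schubert variety $Y$, and determine the Hilbert scheme $F_Y$ of all subvarieties homologous to $Y$. There is no restriction on $S$ or on root lengths. Our main result, Theorem \ref{main}, says that $F_Y$ is smooth, connected and a finite union of $G$-orbits. It is a flag variety of $G$, or a homogeneous bundle over one, with fiber in the table of \S\ref{statement}. Both base and fiber are read off from the Weyl group element of $Y$.

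Lines on $G/P$ were also studied in \cite{CC,St}. For other Schubert classes, earlier work has asked whether $F_Y$ is a single orbit. For smooth $Y$ this was answered in Picard number one by Hong, Mok and Kwon \cite{HM1,HK,HM2}. Ding and Li \cite{DL} recently proved it in the long root cases of higher Picard number, which include all simply laced groups. For singular $Y$ see \cite{Co,RT,LSY}. What we add is the scheme structure, and the determination of $F_Y$ when it is not homogeneous.

In \S3 we compute the cohomology of the normal bundle of $Y$, one weight at a time. For simply laced groups this gives a short proof of the theorems of \cite{LM} and \cite{DL} which works in any characteristic. For the other groups, the additional deformations come from double covers of projective spaces by quadrics. We construct the bundle structure of $F_Y$ in \S4 and identify the fibers in \S5--6. There we use the known results in Picard number one and the fibration theorem of \cite{RS}.

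The other main theorem of \cite{LM} is that the fundamental forms of a minuscule variety are the prolongations of the second one. In \S2 we find the exact range of this property among homogeneous varieties, and among Schubert varieties of simply laced groups.

We do not determine $F_Y$ for singular $Y$. Finiteness fails there: for the Schubert divisor of $G(3,9)$ one has $F_Y=\PP(\Lambda^3\CC^9)$, whose dimension exceeds that of $G$.

\section{Fundamental forms}

We fix notation in \S2.1 and treat strict prolongation in \S2.2. The later sections do not depend on \S2.2.

\subsection{Notation}
Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup. Roots are numbered as in Bourbaki, and all roots are called long if $G$ is simply laced. We write $m_k(\b)$ for the coefficient of $\a_k$ in $\b$, and $f_\b$ for a generator of $\fg_{-\b}$. In type $F_4$, $abcd$ stands for $a\a_1+b\a_2+c\a_3+d\a_4$. The Levi subgroup with simple roots $J\subset\cD$ is $L_J$, with roots $\Delta_J$ and Weyl group $W_J$.

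A Schubert variety $Y\subset G/P$ is the closure of a $B$-orbit. Its preimage in $G/B$ is some $X_w=\overline{BwB}/B$, and its stabilizer is $P_A$, where
$$A=A(Y)=\{i\in\cD\mid s_iw>w\}.$$

\subsection{Strict prolongation}
At a general point $x$ of a projective variety, $|\FF^k|\subset S^kT_x^*$ denotes the space of leading terms of the linear forms vanishing to order $k$. The prolongation $E^{(l)}$ of a space $E$ of forms consists of the forms whose derivatives of order $l$ all lie in $E$. One always has $|\FF^{k+1}|\subset|\FF^2|^{(k-1)}$ (see \cite{LM}, \S2.1). \emph{Strict prolongation} means equality for all $k\ge2$.

\begin{theo}
1. The closed orbit $G/P\subset\PP V_\l$ has strict prolongation if and only if $\langle\l,\tilde\a^\vee\rangle=1$, where $\tilde\a$ is the highest root. Besides the minuscule varieties, this gives the symplectic Grassmannians and $F_4/P_4$.

2. Let $G$ be simply laced, and let $Y\subset\PP V_\l$ be the closure of the $B$-orbit of an extremal weight vector $v_\mu$. Then $Y$ has strict prolongation if and only if $\langle\mu,\b^\vee\rangle\ge-1$ for all positive roots $\b$.
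\end{theo}

\begin{proof}
Let $Y$ be any Schubert variety, and take $T$-eigencoordinates $z_\d$ on its open cell, centered at $x=[v_\mu]$. Suppose that $m=-\langle\mu,\b^\vee\rangle\ge2$ for a long positive root $\b$. The only way of writing $m\b$ as a sum of at most $m$ roots is $\b+\cdots+\b$. So the coordinate of the extremal weight $\mu+m\b$ has leading term $z_\b^m$, and $z_\b^{m+1}\in|\FF^m|^{(1)}$. But linear forms have degree at most $m$ on the $z_\b$-axis, so $z_\b^{m+1}\notin|\FF^{m+1}|$. This proves necessity in 1 and 2.

Assume the condition of 2. The root spaces $\fg_\b$ with $\b>0$ and $\langle\mu,\b^\vee\rangle=-1$ span an abelian subalgebra $\fa$, and $a\mapsto\exp(a)v_\mu$ parametrizes the open cell. A one-parameter subgroup of $T$ acts on $\fa$ by homotheties. Hence the linear forms restrict to a graded space of polynomials, whose component of degree $k$ is $|\FF^k|$.

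A line of $Y$ through $x$ lies in $\PP(\CC v_\mu\oplus\fa v_\mu)$, so it meets the cell in $\CC u$ for some $u$ with $u^2v_\mu=0$. Then $|\FF^2|$ vanishes at $u$, and $\partial_u^2p=0$ for $p\in|\FF^2|^{(k-1)}$. Translating by $\exp\fa$, we see that $p$ has degree at most one on every line of $Y$ meeting the cell.

Each boundary divisor is joined to $x$ by a $T$-stable curve, which is a line by hypothesis. The $B$-translates of this line pass through the general point of the divisor. So if $h$ is the coordinate of weight $\mu$, the rational section $hp$ of $\cO_Y(1)$ has no pole. Schubert varieties are normal and linearly normal \cite{RR}, hence $p\in|\FF^{k+1}|$.

It remains to prove sufficiency in 1. Minuscule varieties, among them $B_n/P_n$ and $G_2/P_1$, are covered by \cite{LM}, Theorem 3.1. In general strict prolongation means that the ideal of $S^\bullet T_x$ orthogonal to the fundamental forms is generated by quadrics. In type $C_n$, by \cite{FFL}, Theorem A, this ideal is generated by the $B$-translates of the $f_\b^{\langle\l,\b^\vee\rangle+1}$ with $\b=\e_i-\e_j$ or $2\e_i$ positive. For fundamental $\l$ these have degree at most two.

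For $F_4/P_4$, the base locus of $|\FF^2|$ is a smooth nondegenerate ninefold in $\PP^{14}$ (\cite{LM}, Proposition 6.5). By Zak's theorem on linear normality \cite{Za} its secant variety is $\PP^{14}$. Cubics in $|\FF^2|^{(1)}$ vanish on the secant variety, so all the prolongations are zero.
\end{proof}

\begin{rema}
The condition in 2 defines Peterson's $\l$-minuscule elements \cite{Ste}. The corresponding varieties are Euler-symmetric, and the argument with lines is in the spirit of \cite{FH}.
\end{rema}

\section{Normal bundles}

The observation that a long root is a vertex of the convex hull of the roots also controls the cohomology of normal bundles. We treat long roots in \S3.1 and short roots in \S3.2.

\subsection{Long roots}
Let $\CC^*$ act on a smooth connected projective variety $Y$. The \emph{sink} $Y_0$ is the unique component of the fixed locus along which $TY$ has no positive weight. The next lemma is standard, cf.\ \cite{Te}, \S2. Sinks are used in a similar way in \cite{BWW}.

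\begin{lemm}\label{sink}
Let $E$ be an equivariant vector bundle whose weights at the fixed points are at least $-d$, and let $E_0$ be the part of weight $-d$ of $E|_{Y_0}$. Then the weights of $H^i(Y,E)$ are at least $-d$, and restriction identifies the part of weight $-d$ with $H^i(Y_0,E_0)$.
\end{lemm}

\begin{proof}
For a fixed component $F$, let $T^\pm$ be the parts of $TY|_F$ of positive and negative weights. The points which tend to $F$ as $t\to\infty$ form a Bia\l ynicki-Birula stratum. The cohomology of $E$ with supports in this stratum is computed by a spectral sequence from the groups
$$H^\bullet\bigl(F,\,E\otimes S^\bullet(T^-)^*\otimes S^\bullet T^+\otimes\det T^+\bigr).$$
All their weights are at least $-d$. Equality occurs only for $F=Y_0$, whose stratum is open, and only in the summand $E_0$.
\end{proof}

\begin{prop}\label{long}
Let $Y\subset G/P$ be smooth, connected, closed and $T$-stable, with normal bundle $N$. Every weight of $H^i(Y,N)$ is a root or zero. If $\g$ is a long root, the weight space $H^i(Y,N)_{-\g}$ vanishes for $i>0$, and is spanned by the image of $f_\g$ for $i=0$. If $Y$ is a Schubert variety, only negative roots occur.
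\end{prop}

\begin{proof}
The bundle $N$ is a quotient of $\fg\otimes\cO_Y$, and of $(\fg/\mathfrak b)\otimes\cO_Y$ if $Y$ is $B$-stable. Apply Lemma \ref{sink} to all one-parameter subgroups of $T$. It shows that the weights lie in the convex hull of the roots, respectively of the negative roots. They also lie in the root lattice, so they are weights of $\fg$.

For long $\g$, choose a regular one-parameter subgroup for which $-\g$ is the only root of minimal weight. Its sink is a point, and the lemma gives the assertion.
\end{proof}

\begin{coro}
Let $G$ be simply laced and $Y$ as in Proposition \ref{long}. Every small deformation of $Y$ in $G/P$ is a translate of a $T$-stable subvariety.
\end{coro}

\begin{proof}
In the Hilbert scheme, cut out a slice to the orbit of $Y$ by $T$-eigenfunctions. It meets all nearby orbits. Its tangent space is $H^0(Y,N)/\fg$, on which $T$ acts trivially. So $T$ acts trivially on the slice near $Y$.
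\end{proof}

\subsection{Short roots}
For a root $\g$, let $Y_\g$ denote the sink of $Y$ for the coroot $\g^\vee$.

\begin{theo}\label{coh}
Let $Y\subset G/P$ be a smooth Schubert variety. Then $H^i(Y,N)=0$ for $i>0$, and there is a set $\Gamma(Y)$ of short positive roots such that, as $T$-modules,
$$H^0(Y,N)=\fg/\fp_A\;\oplus\bigoplus_{\g\in\Gamma(Y)}\CC_{-\g}.$$
If $G\ne G_2$ and $\g\in\Gamma(Y)$, then at no $T$-fixed point of $Y_\g$ does $N$ have two weights $-\g+\d$ and $-\g-\d$ with $\d\neq0$.
\end{theo}

\begin{proof}
By Proposition \ref{long} we need only consider a short positive root $\g$. Suppose first that $G$ is of type $B_n$, $C_n$ or $F_4$.

The coroot $\g^\vee$ grades $\fg$ in degrees $-2,\dots,2$. The weights of $\fg_2$ are $\g$ and $m$ pairs of long roots $\g\pm\d$, with $\d$ a short root. Here $m=n-1$, $1$, $3$ respectively. Up to homotheties, the centralizer $M$ of $\g^\vee$ acts on $\fg_2$ as the special orthogonal group of a quadratic form $q$ of weight $-2\g$. Put $B_M=B\cap M$.

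Let $N_\g$ be the part of weight $-2$ of $N|_{Y_\g}$. By Lemma \ref{sink} we must compute its cohomology, and we may assume it is nonzero. Its dual is a subbundle of $\fg_2\otimes\cO$. This gives a $B_M$-equivariant map $\phi:\PP(N_\g^*)\to\PP\fg_2$, and $H^i(N_\g)=H^i(\phi^*\cO(1))$. Let
$$\PP(N^*_\g)\stackrel{\psi}{\longrightarrow}\Sigma'\longrightarrow\Sigma\subset\PP\fg_2$$
be the Stein factorization.

There are finitely many $B_M$-orbits in $\PP\fg_2$, so $\Sigma$ has an open orbit $O$, over which $\Sigma'$ is \'etale. The orbits are of two kinds.

(a) $O$ is an affine space containing a $T$-fixed point, and $\Sigma$ is a linear space or a quadric of rank at least three. Then $\Sigma'=\Sigma$.

(b) $\Sigma=\PP E^\perp$, with $E$ isotropic of dimension less than $m$, and $O=\{q\ne0,\ \ell\ne0\}$, with $\ell$ the coordinate of the lowest weight $\g-\d$ of $E^\perp$. Then $O$ is the product of an affine space and of $\CC^*$, the latter with coordin $q/\ell^2$. So $\Sigma'$ is obtained by extracting a $d$-th root of $q/\ell^2$. This root is an eigenfunction of the adjoint torus, so $2\d/d$ is in the root lattice and $d\le2$. If $d=2$, then $\Sigma'$ is the quadric $\{t^2=q\}\subset\PP(E^\perp\oplus\CC)$, which has rank at least four.

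In both cases $O$ contains a point fixed by a subtorus $(\ker\d)^\circ$, for some root $\d$. The fibers of $\psi$ above this point are smooth connected subvarieties of $G/P$ stable under this subtorus, whose fixed components are points or copies of $\PP^1$. By Lemma \ref{sink}, applied to $\cO$, they have no higher cohomology of the structure sheaf.

Since $\Sigma'$ has rational singularities, Koll\'ar's theorem (\cite{Ko}, Theorem 7.1) now gives $R^i\psi_*\cO=0$ for $i>0$. Hence $H^i(N_\g)=H^i(\Sigma',\cO(1))$. This vanishes for $i>0$. For $i=0$ it is spanned by $\fg_{-2}$, together with the section $t$ of weight $-\g$ when $d=2$.

When $d=2$, the form $q=t^2$ has rank at most one on every fiber of $N_\g^*$. So no fiber contains two weights $\g\pm\d$.

Finally let $G=G_2$. Every proper Schubert variety of positive dimension comes from $Q^5=G_2/P_1$ or from $G_2/P_2$. In $Q^5$ they are also Schubert varieties for $B_3$, and the smooth ones are the point, the line and the plane. The case of $B_3$ gives the vanishing, and shows that $H^0(N)$ is the tangent space of $B_3/P_2$ for the line and of $B_3/P_3$ for the plane. Restricting weights, we get $\Gamma=\{\a_1+\a_2,2\a_1+\a_2\}$ and $\Gamma=\{2\a_1+\a_2\}$ respectively.

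In $G_2/P_2$ the Schubert surface is a cone over a twisted cubic, so the threefold containing it is singular. So is the divisor, a tangent hyperplane section. The line has a globally generated normal bundle of rank four and degree one, so $h^0(N)=5=\dim G_2/P_1$ and $\Gamma=\emptyset$.
\end{proof}

The set $\Gamma(Y)$ does not change when $Y$ is pulled back to $G/B$. We call the union of the supports of its elements the \emph{support} of $\Gamma(Y)$.

\section{The varieties $F_Y$}

In \S4.1 we show that $F_Y$ is smooth. We state the main theorem in \S\ref{statement}, and in \S4.3 we reduce it to the case where $\Gamma(Y)$ has full support.

\subsection{Smoothness}
Let $Y\subset G/P$ be a smooth Schubert variety, and let $F_Y$ be the connected component of $Y$ in the Hilbert scheme.

\begin{lemm}\label{smooth}
The scheme $F_Y$ is smooth of dimension $\dim G/P_A+\#\Gamma(Y)$, and $Y$ is its only $B$-fixed point. Its points are exactly the subvarieties homologous to $Y$, and all of these are smooth.
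\end{lemm}

\begin{proof}
The fundamental cycle of a $B$-fixed point of $F_Y$ is $B$-stable and homologous to $Y$, hence equal to $Y$. The subscheme therefore contains $Y$, and equals it because the Hilbert polynomials agree.

By Borel's theorem, every nonempty closed $G$-stable subset of $F_Y$ contains $Y$. Since $H^1(Y,N)=0$, the singular locus of $F_Y$ is therefore empty, and so is the locus of singular subschemes. Conversely, a subvariety homologous to $Y$ has a flat degeneration to $Y$, by \cite{Br}, Theorem 1.
\end{proof}

We will use the following consequence of Borel's theorem. Consider an equivariant morphism between smooth connected projective $G$-varieties, each with a single $B$-fixed point. \emph{If it is \'etale at this point, it is an isomorphism.} Indeed its ramification locus is empty, and the fiber over the fixed point consists of fixed points. In particular, $F_Y$ does not change when $Y$ is pulled back to $G/B$. Also, $F_Y=G/P_A$ exactly when $\Gamma(Y)=\emptyset$.

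\begin{rema}\label{ade}
Thus $F_Y=G/P_A$ whenever $G$ is simply laced. This uses only Proposition \ref{long} and \cite{Br}, which hold in any characteristic. The bound $h^0(N)\le\dim G/P_A$ shows that the orbit map is separable, so the statement is true over any algebraically closed field.
\end{rema}

\subsection{The main theorem}\label{statement}
We regard $B_n/P_n$ as one family of maximal isotropic subspaces $E$ of $\CC^{2n+2}=\CC^{2n+1}\oplus\CC$. Let $E_a\subset\CC^{2n+1}$ be the $B$-stable isotropic subspace of dimension $a$, and let $E'\supset E_n$ be the maximal isotropic subspace in the other family.

We regard $F_4/P_4$ as a hyperplane section $\{h=0\}$ of the Cayley plane $E_6/P_1$. If $E_6/P_S$ parametrizes linear spaces on the Cayley plane, $h$ defines a section of the dual tautological bundle. We denote its zero scheme by $(E_6/P_S)_h$.

\begin{defi}
The Schubert varieties in the following table, and their preimages in $G/B$, are called \emph{basic}.
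\end{defi}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
$G/P$ & $Y$ & $F_Y$\\ \hline
$B_n/P_n$, $n\ge2$ & $\{E\supset E_a\}$, \ $1\le a\le n-1$ & $D_{n+1}/P_a$\\
 & $\{E\supset E_a,\ \dim E\cap E'=n\}$, \ $1\le a\le n-2$ & $D_{n+1}/P_{a,n}$\\ \hline
$C_n/P_1$, $n\ge3$ & $\PP^r$, \ $1\le r\le 2n-3$ & $G(r+1,2n)$\\ \hline
$F_4/P_4$ & $\PP^1$ & $(E_6/P_3)_h$\\
 & $\PP^2$ & $(E_6/P_4)_h$\\
 & $\PP^3$ & $(E_6/P_{2,5})_h$\\ \hline
$G_2/P_1$ & $\PP^1$ & $B_3/P_2$\\
 & $\PP^2$ & $B_3/P_3$\\ \hline
\end{tabular}
\end{center}
\medskip

Let $X_w$ be the preimage of $Y$ in $G/B$, and let $J\subset\cD$. Write $w=w_Jw'$, with $w_J\in W_J$ and $w'$ minimal in $W_Jw$. We denote by $Y_J$ the Schubert variety of $w_J$ in the full flag variety of $L_J$.

\begin{theo}\label{main}
Let $Y\subset G/P$ be a smooth Schubert variety with stabilizer $P_A$. The Hilbert scheme $F_Y$ of subvarieties homologous to $Y$ is smooth and connected, and is a finite union of $G$-orbits. More precisely:

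1. If $Y_J$ is not basic for any connected subdiagram $J$, then $F_Y=G/P_A$.

2. Otherwise there is a largest connected $J$ for which $Y_J$ is basic, and
$$F_Y\simeq G\times^{P_{A\setminus J}}F_{Y_J},$$
where $F_{Y_J}$ is given by the table.
\end{theo}

\begin{coro}
Let $G/P$ be in its minimal homogeneous embedding. For every $k$, the Fano scheme of $k$-planes on $G/P$ is smooth. Its connected components are the varieties $F_Y$ of Theorem \ref{main}, where $Y$ runs over the Schubert varieties which are $k$-planes.
\end{coro}

\begin{exam}
In the variety of isotropic flags $U_1\subset U_2\subset\CC^{2n}$ of type $C_n$, let $Y=\{U_1\subset E_a,\ U_2\subset E_b\}$, where $E_a\subset E_b$ are isotropic and $b\ge a+2$. Here $A=\{a,b\}$, $J=\{a+1,\dots,n\}$, and $Y_J$ comes from $\PP^{b-a-1}$. So $F_Y$ is the Grassmann bundle over $C_n/P_a$ with fiber $G(b-a,E_a^\perp/E_a)$. It has $\lfloor(b-a)/2\rfloor+1$ orbits.
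\end{exam}

\subsection{Passing to a subdiagram}
Let $Y=X_w\subset G/B$ and let $J$ be connected. Let $U_J$ be the unipotent radical of $P_{\cD\setminus J}$, and $T_J$ the connected center of $L_J$. The orbit $X_J=L_Jw'B/B$ is the flag variety of $L_J$, and is a component of the fixed locus of $T_J$.

The orbit $\Omega=P_{\cD\setminus J}\,w'B/B$ is an affine bundle over $X_J$, and the fibers are the $U_J$-orbits. For a subvariety $Z\subset X_J$, let $\hat Z$ be the closure of its preimage in $\Omega$. Then $\hat Y_J=Y$, and $Y_J$ is smooth. The closure of the graph of $\Omega\to X_J$ is a homogeneous fibration over $X_J$, so the class of $\hat Z$ depends only on the class of $Z$.

\begin{lemm}\label{levi}
1. $\Gamma(Y_J)=\Gamma(Y)\cap\Delta_J$.

2. If $\Gamma(Y)\neq\emptyset$, its support is connected. If $J$ is this support, then $F_Y\simeq G\times^{P_{A\setminus J}}F_{Y_J}$.
\end{lemm}

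\begin{proof}
Let $F'$ be the component of $Y$ in the fixed locus of $T_J$ on $F_Y$. It is smooth, and its tangent space at $Y$ is the part of $H^0(Y,N)$ with weights in $\Delta_J$. All the weights of $H^0(Y,N)$ are negative, so $F'$ is the sink for a generic dominant one-parameter subgroup of $T_J$. It follows that $U_J$ fixes $F'$ pointwise.

The universal family over $F'$ is smooth, hence so is its $T_J$-fixed locus. Thus $Z\mapsto Z\cap X_J$ is a morphism $F'\to F_{Y_J}$. It is injective, because a $U_J$-stable $Z$ is recovered from its intersection with $X_J$.

It is also surjective. If $Z\in F_{Y_J}$, then $\hat Z$ is a point of $F_Y$ fixed by $T_JU_J$. The closure of its $B$-orbit consists of $T_J$-fixed points and contains $Y$, so $\hat Z\in F'$. Hence $F'\simeq F_{Y_J}$. Since $A(Y_J)=A\cap J$, this proves 1.

By 1, the support of each $\g\in\Gamma(Y)$ contains the multiple edge of $\cD$, so the support $J$ of $\Gamma(Y)$ is connected. Since $H^0(Y,N)/\fg$ is a $P_A$-module, $\Gamma(Y)$ is stable under $s_j$ for $j\notin A$. So no node $j\notin A\cup J$ is adjacent to $J$.

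For such a node, the Borel subgroup of the corresponding $SL_2$ lies in $T_JU_J$ and fixes $F'$ pointwise. The only root with the same restriction to $T_J$ as $\a_j$ is $\a_j$ itself, and $-\a_j$ is not a weight of $H^0(Y,N)$. So this restricted weight does not occur in $TF_Y|_{F'}$, and the whole $SL_2$ fixes $F'$.

Therefore $P_{A\setminus J}$ acts on $F'$, and we obtain a morphism $G\times^{P_{A\setminus J}}F'\to F_Y$. Its differential at the $B$-fixed point is onto, by Theorem \ref{coh}. Both varieties have dimension $\dim G/P_A+\#\Gamma(Y)$, so it is an isomorphism.
\end{proof}

\section{Picard number one}

In this section we prove the following statement and establish the table. We treat the four varieties of the table in \S5.1--5.2 and the others in \S5.3.

\begin{prop}\label{one}
Let $Y\subset G/P_k$ be a smooth Schubert variety, with $P_k$ maximal. Then $\Gamma(Y)$ has support $\cD$ if and only if $Y$ is basic. In this case $F_Y$ is as in the table.
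\end{prop}

\subsection{The varieties with extra automorphisms}
The case of $G_2/P_1$ was settled in the proof of Theorem \ref{coh}.

For $Y=\PP^r\subset C_n/P_1$ we have $F_Y=G(r+1,2n)$. With $c=\min(r+1,2n-r-1)$,
$$\Gamma(Y)=\{\e_a+\e_b\mid a<b\le c\}.$$
This has full support if $c\ge2$, and is empty otherwise.

The Schubert varieties of $B_n/P_n$ are those of the minuscule variety $D_{n+1}/P_{n+1}$. The smooth ones correspond to subdiagrams \cite{BP}. They are the point, the whole variety, the linear space $\{\dim E\cap E'=n\}$, and the basic varieties. By Remark \ref{ade}, $F_Y$ is the $D_{n+1}$-orbit of $Y$. In the first three cases it is a single $B_n$-orbit. In the basic cases it is as in the table, and $\Gamma(Y)=\{\e_1,\dots,\e_a\}$. Note that all the weights $\mu$ of a basic $Y$ satisfy $\langle\mu,\e_1^\vee\rangle=1$.

\subsection{Linear spaces on $F_4/P_4$}
The $B$-stable linear spaces on $F_4/P_4$ are the linear Schubert varieties of the Cayley plane. Those of dimension at most three are spanned by the first weight vectors in the list
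$$1232,\quad 1231,\quad 1221,\quad 1121.$$
Adding $0121$ gives a $\PP^4$, which we call $\PP^4_{\rm I}$. Adding $1111$ instead gives $\PP^4_{\rm II}$, and then adding $1110$ gives $\PP^5$.

By Remark \ref{ade}, such a $Y$ moves in the Cayley plane in a flag variety $E_6/P_S$, and $F_Y$ is a component of $(E_6/P_S)_h$. It is the only one, since $B$ contains a regular unipotent element of $E_6$ and so has a single fixed point on $E_6/P_S$.

The tangent space to $F_Y$ is the kernel of the map $\mathfrak e_6/\fp_S\to H^0(Y,\cO(1))$ defined by $h$. This map is onto, because $\mathfrak e_6h$ surjects onto the linear forms on the hyperplane. Each short root $\g$ of $F_4$ is the restriction of two roots of $E_6$. So $\g\in\Gamma(Y)$ exactly when both of them involve a node of $S$ and $\g$ is not a weight of $Y$. We obtain:

\medskip
\begin{center}
\begin{tabular}{|c|c|c|l|c|}\hline
$Y$ & $S$ & $A$ & $\Gamma(Y)$ & $\dim F_Y$\\ \hline
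$\PP^1$ & $3$ & $3$ & $0121,\ 1121,\ 1221$ & $23$\\
$\PP^2$ & $4$ & $2$ & $0110,\ 0111,\ 0121,\ 1110,\ 1111,\ 1121$ & $26$\\
$\PP^3$ & $2,5$ & $1,3$ & $0121,\ 1110,\ 1111$ & $25$\\
$\PP^4_{\rm I}$ & $5$ & $3$ & $\emptyset$ & $20$\\
$\PP^4_{\rm II}$ & $2,6$ & $1,4$ & $1110$ & $21$\\
$\PP^5$ & $2$ & $1$ & $\emptyset$ & $15$\\ \hline
\end{tabular}
\end{center}
\medskip

The support is full exactly for $\PP^1$, $\PP^2$ and $\PP^3$.

\subsection{The remaining cases}
Outside \S5.1, $G$ acts on $G/P_k$ as the full connected automorphism group \cite{De}. By Hong and Mok \cite{HM2}, a subvariety homologous to a nonlinear smooth Schubert variety is then a $G$-translate of it. The same holds for linear spaces when $\a_k$ is long (\cite{LM}, Theorem 4.9). In these cases $\Gamma(Y)=\emptyset$, by Lemma \ref{smooth}.

We are left with linear spaces of positive dimension on $C_n/P_k$, $1<k<n$, and on $F_4/P_3$. Both varieties lie in ordinary Grassmannians, where a linear space is of one of two types, distinguished by its homology class.

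We use the following remark. Let $j\ne k$ and $X'=P_jP_k/P_k\supset Y$, and suppose that each member of $F_Y$ lies in exactly one translate of $X'$. Let $F'$ be the variety of deformations of $Y$ in $X'$. Then $G\times^{P_j}F'\to F_Y$ is a bijective morphism of smooth varieties, hence an isomorphism. So $j$ is not in the support of $\Gamma(Y)$.

On $C_n/P_k$, a linear space of the first type consists of $k$-planes containing a fixed $(k-1)$-plane, and the remark applies with $j=k-1$. One of the second type has dimension at least two and consists of hyperplanes in a fixed $(k+1)$-plane. Any two vectors of the latter lie in one of these hyperplanes, so it is isotropic. The remark applies with $j=k+1$.

The variety $F_4/P_3$ is the closed orbit of lines on $F_4/P_4$. For a linear space of lines through a fixed point, the remark applies with $j=4$. Otherwise $Y$ consists of all the lines in a plane, and $F_Y$ is a smooth closed subvariety of the variety of planes on $F_4/P_4$. By \S5.2, the closed orbit $F_4/P_2$ of this variety has a six-dimensional irreducible normal space. So $F_Y$ is either $F_4/P_2$ or the whole variety of planes. The latter is impossible, since the line with weights $1221$ and $1121$ lies in a plane and does not belong to $F_4/P_3$. Hence $\Gamma(Y)=\emptyset$, and Proposition \ref{one} is proved. \qed

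\section{Reduction to Picard number one}

We now extend Proposition \ref{one} to the full flag variety and finish the proof of the main theorem.

\begin{prop}\label{full}
Let $Y\subset G/B$ be a smooth Schubert variety such that $\Gamma(Y)$ has support $\cD$. Then $Y$ is basic.
\end{prop}

\begin{proof}
For $G_2$ this follows from the proof of Theorem \ref{coh}, so let $G$ be of type $B_n$, $C_n$ or $F_4$.

By Richmond and Slofstra \cite{RS}, there is a node $k$ such that the projection $\pi:G/B\to G/P_k$ makes $Y$ a locally trivial fibration over a smooth Schubert variety $\bar Y$, with smooth fibers. Let $L$ be the Levi factor of $P_k$. Write $Y=X_{\bar wu}$, with $u$ in the Weyl group of $L$ and $\bar w$ minimal in its coset, and put $Y'=X_u$.

All the fibers are irreducible of the same dimension. So for each minimal representative $\bar y\le\bar w$, the fiber over $\bar y$ is $\bar yY'$. If $s_j\le\bar w$ and $j\ne k$, then $s_ju\le\bar wu$, hence $s_ju<u$. Thus the set $A(Y')$, computed in $L$, does not meet the support of $\bar w$.

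Let $N'$ be the normal bundle of $Y$ in $\pi^{-1}\bar Y$, so that
$$0\longrightarrow N'\longrightarrow N\longrightarrow\pi^*N_{\bar Y}\longrightarrow0 .$$

\smallskip\noindent\emph{Step 1: $\bar Y$ is basic.}
Let $\xi$ be a nonzero section of $N'$ of weight $-\g$. The sink of $Y$ for the $k$-th fundamental coweight is $Y'$, and $N'$ has weight zero along it. Expanding $\xi$ along $Y'$, we find that $m_k(\g)=0$ and $\xi|_{Y'}\ne0$.

If $\bar Y$ is not a point, it contains the line $C$ attached to $\a_k$. The part of $Y$ above $C$ is a homogeneous fibration for the $SL_2$ of this root. So the sections of $N'$ above $C$ are those of the homogeneous bundle on $C$ with fiber $H^0(Y',N')$. Since $\fg_{\a_k}$ acts trivially on this fiber, the bundle splits according to weights, the summand of weight $-\g$ having degree $\langle\g,\a_k^\vee\rangle$. This degree must be nonnegative. Hence the support of $\g$ contains neither $k$ nor a neighbor of $k$.

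Any $\g\in\Gamma(Y)$ which is not a weight of $H^0(N')$ belongs to $\Gamma(\bar Y)$, by the exact sequence. Some $\g\in\Gamma(Y)$ has $m_k(\g)>0$, so $\bar Y$ is not a point.

In types $B_n$ and $C_n$, the supports of the elements of $\Gamma(Y)$ are nested, since they are connected and contain the double edge. So one of these elements has full support, and it lies in $\Gamma(\bar Y)$. In type $F_4$ every support contains $\{2,3\}$, hence contains $k$ or a neighbor of $k$, and $\Gamma(Y)\subset\Gamma(\bar Y)$. In all cases $\Gamma(Y)\cap\Gamma(\bar Y)$ has full support, and $\bar Y$ is basic by Proposition \ref{one}.

\smallskip\noindent\emph{Step 2: $Y=\pi^{-1}\bar Y$.}
Suppose not, so that $A(Y')\ne\emptyset$. Choose $\g\in\Gamma(Y)\cap\Gamma(\bar Y)$ with $m_1(\g)>0$. By \S5, it appears in the following table, which also defines $\bar y\le\bar w$ and a root $\b$ of $L$.

\medskip
\begin{center}
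\begin{tabular}{|c|c|c|c|c|}\hline
$G/P_k$ & $\g$ & $\bar y$ & $\eta=\bar y^{-1}\g$ & $\b$\\ \hline
$B_n/P_n$ & $\e_1$ & $1$ & $\e_1$ & $\e_1-\e_n$\\
$C_n/P_1$ & $\e_1+\e_b$ & $1$ & $\e_1+\e_b$ & $2\e_b$\\
$F_4/P_4$ & $1221$ & $1$ & $1221$ & $1220$\\
 & $1121$ & $1$ & $1121$ & $1120$\\
 & $1111$ & $1$ & $1111$ & $1100$\\
 & $1110$ & $s_4$ & $1111$ & $1100$\\ \hline
\end{tabular}
\end{center}
\medskip

From the descriptions of $\bar Y$ in \S5 one reads off three facts.

(i) The weight $\mu$ of each $T$-fixed point of $\bar Y$ has $\langle\mu,\g^\vee\rangle\in\{0,1\}$, and the value at $\bar y$ is $1$.

(ii) $m_k(\eta)=1$ and $\langle\b,\eta^\vee\rangle=2$.

(iii) The supports of $\b$ and $\bar w$ together cover $\cD$. Here we use that $\dim\bar Y\ge b-1$ in the second row, and $\dim\bar Y\ge2$ in the last two.

By (iii) the support of $\b$ meets $A(Y')$, so $f_\b$ defines a nonzero section of the normal bundle of $Y'$. By (ii), its weight for $\eta^\vee$ is $-2$, the least possible. Lemma \ref{sink} then gives a $T$-fixed point $y'$ in the sink of $Y'$ for $\eta^\vee$ at which this bundle has a weight $-(\eta+\d)$. Here $\eta+\d$ is a root of $L$ of degree two for $\eta^\vee$, and $\d\ne0$ because $\eta$ is not a root of $L$.

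By (i), the point $y=\bar yy'$ lies in $Y_\g$. The fiber $N_y$ has the weight $-\g-\bar y\d$.

The root $\eta-\d$ has $m_k(\eta-\d)=2$, so $-\g+\bar y\d$ is a weight of the tangent space of $G/P_k$ at $\bar y$. If it were tangent to $\bar Y$, the corresponding $T$-stable curve would lie in $\bar Y$. The weight $\mu$ of its other fixed point would satisfy $\langle\mu,\g^\vee\rangle\le1-2$, contrary to (i). So $-\g+\bar y\d$ is a weight of $N_y$ as well. This contradicts the last assertion of Theorem \ref{coh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Smoothness is Lemma \ref{smooth}. If $Y_K$ is basic, then $\Gamma(Y_K)$ has support $K$ by Proposition \ref{one}. By Lemma \ref{levi}, $K$ is then contained in the support $J$ of $\Gamma(Y)$.

If $\Gamma(Y)=\emptyset$, no $Y_K$ is basic and $F_Y=G/P_A$. Otherwise $\Gamma(Y_J)=\Gamma(Y)$ has support $J$, so $Y_J$ is basic by Proposition \ref{full}. Thus $J$ is the largest subdiagram with this property, and Lemma \ref{levi} gives the bundle structure.

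Finally, each $F_{Y_J}$ in the table is a closed subvariety of a flag variety of a larger group. The pairs of groups are
$$B_n\subset D_{n+1},\qquad C_n\subset A_{2n-1},\qquad F_4\subset E_6,\qquad G_2\subset B_3 .$$
These subgroups are spherical \cite{Kr}, so they have finitely many orbits on every flag variety of the larger group. Hence $G$ has finitely many orbits on $F_Y$.
\end{proof}

\begin{thebibliography}{BWW}

\bibitem[Br]{Br} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003), 13--23.

\bibitem[BP]{BP} M. Brion, P. Polo, \emph{Generic singularities of certain Schubert varieties}, Math. Z. 231 (1999).

\bibitem[BWW]{BWW} J. Buczy\'nski, J. Wi\'sniewski, A. Weber, \emph{Algebraic torus actions on contact manifolds}, J. Differential Geom. 121 (2022).

\bibitem[CC]{CC} A. Cohen, B. Cooperstein, \emph{Line incidence systems from projective varieties}, Proc. Amer. Math. Soc. 126 (1998).

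\bibitem[Co]{Co} I. Coskun, \emph{Rigid and non-smoothable Schubert classes}, J. Differential Geom. 87 (2011).

\bibitem[De]{De} M. Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977).

\bibitem[DL]{DL} C. Ding, Q. Li, \emph{Homological rigidity and Schur rigidity of Schubert varieties in rational homogeneous spaces}, arXiv:2607.18593.

\bibitem[FFL]{FFL} E. Feigin, G. Fourier, P. Littelmann, \emph{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011), arXiv:1010.2321.

\bibitem[FH]{FH} B. Fu, J.-M. Hwang, \emph{Euler-symmetric projective varieties}, Algebr. Geom. 7 (2020).

\bibitem[HK]{HK} J. Hong, M. Kwon, \emph{Rigidity of smooth Schubert varieties in a rational homogeneous manifold associated to a short root}, arXiv:1907.09694.

\bibitem[HM1]{HM1} J. Hong, N. Mok, \emph{Characterization of smooth Schubert varieties in rational homogeneous manifolds of Picard number 1}, J. Algebraic Geom. 22 (2013).

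\bibitem[HM2]{HM2} J. Hong, N. Mok, \emph{Schur rigidity of Schubert varieties in rational homogeneous manifolds of Picard number one}, Selecta Math. 26 (2020), arXiv:2005.01366.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986).

\bibitem[Kr]{Kr} M. Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. 38 (1979).

\bibitem[LM]{LM} J.M. Landsberg, L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003), arXiv:math/9810140.

\bibitem[LSY]{LSY} Y. Liu, A. Sheshmani, S.-T. Yau, \emph{Rigid Schubert classes in partial flag varieties}, arXiv:2401.11375.

\bibitem[RR]{RR} S. Ramanan, A. Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. 79 (1985).

\bibitem[RS]{RS} E. Richmond, W. Slofstra, \emph{Billey--Postnikov decompositions and the fibre bundle structure of Schubert varieties}, Math. Ann. 366 (2016).

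\bibitem[RT]{RT} C. Robles, D. The, \emph{Rigid Schubert varieties in compact Hermitian symmetric spaces}, Selecta Math. 18 (2012).

\bibitem[Ste]{Ste} J. Stembridge, \emph{Minuscule elements of Weyl groups}, J. Algebra 235 (2001).

\bibitem[St]{St} E. Strickland, \emph{Lines in $G/P$}, Math. Z. 242 (2002).

\bibitem[Te]{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[Za]{Za} F. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
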